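\documentclass[twoside,10pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:} }{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\eps}{\varepsilon}

\title{Hyperbolic products preserve upper curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Foertsch and Schroeder showed that the hyperbolic product of two proper geodesic hyperbolic spaces is hyperbolic. We prove that, when the direction common to both factors is counted once, this product preserves the $\CAT(\kappa)$ condition, with the same $\kappa$ and without local compactness. The case $\kappa=-1$ is a conjecture of Foertsch. We also give sharp bounds for the distance and for the metric on the boundary at infinity.
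\end{abstract}

\section{Introduction}

Let $(X_i,d_i)$, $i=1,2$, be complete $\CAT(\kappa)$ spaces, not necessarily locally compact. We show that their hyperbolic product in the sense of \cite{fs1} carries a natural $\CAT(\kappa)$ metric.

Fix points $o_i\in X_i$ and put $B_i:=d_i(o_i,\cdot)$. The underlying set of the product is
\[
Y:=\{(x_1,x_2)\in X_1\times X_2 \mid B_1(x_1)=B_2(x_2)\}.
\]
We call the common value $B:Y\to\R$ the {\it height}. For a Lipschitz curve $c=(c_1,c_2)$ in $Y$ put
\begin{equation}\label{eq-element}
|\dot c|_*^2:=|\dot c_1|^2+|\dot c_2|^2-\big((B\circ c)'\big)^2,\qquad L_*(c):=\int|\dot c|_*,
\end{equation}
where $|\dot c_i|$ is the metric speed. Following \cite{f}, let $d(p,p')$ be the infimum of $L_*$ over all such curves from $p$ to $p'$.

\begin{theorem}\label{thm-point}
Let $\kappa\in\R$, let $X_1,X_2$ be complete $\CAT(\kappa)$ spaces and let $B_i=d_i(o_i,\cdot)$. If $\kappa>0$, assume that $B\le\pi/(2\sqrt\kappa)$ on $Y$. Then $(Y,d)$ is a complete $\CAT(\kappa)$ space.
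\end{theorem}

The same definitions apply when the base points lie at infinity, so that the $B_i$ are Busemann functions. This is the central case, and Theorem \ref{thm-point} will be deduced from it.

\begin{theorem}\label{thm-bus}
Let $\kappa\le0$, let $X_1,X_2$ be complete $\CAT(\kappa)$ spaces and let $B_i$ be a Busemann function on $X_i$. Then $(Y,d)$ is a complete $\CAT(\kappa)$ space, and $B$ is a Busemann function on it.
\end{theorem}

To describe the boundary, let $X$ be a complete $\CAT(-1)$ space. Put $\partial_BX:=\partial X$ if $B$ is the distance from a point, and $\partial_BX:=\partial X\setminus\{\omega\}$ if $B$ is a Busemann function centred at $\omega$. This set carries the Bourdon metric in the first case and the Hamenst\"adt metric in the second. We denote both by $\varrho$ (see Section \ref{sec-boundary}).

\begin{theorem}\label{thm-bdry}
Let $\kappa=-1$ in Theorem \ref{thm-point} or \ref{thm-bus}. For $p,p'\in Y$ put $l_i:=d_i(p_i,p_i')$ and $b:=B(p')-B(p)$. Then $d(p,p')\ge\max\{l_1,l_2\}$ and
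\begin{equation}\label{eq-cosh}
\cosh d(p,p')\le\cosh l_1+\cosh l_2-\cosh b.
\end{equation}
In particular $d(p,p')\le\max\{l_1,l_2\}+\log2$. There is a natural identification $\partial_BY=\partial_{B_1}X_1\times\partial_{B_2}X_2$, under which
\[
\max\{\varrho_1,\varrho_2\}\le\varrho\le(\varrho_1^2+\varrho_2^2)^{1/2}.
\]
\end{theorem}

\begin{remark}\rm
\begin{description}
\item[i)] In \cite{fs1} the set $Y$ carries the interior metric of the Euclidean product, which lies between $d$ and $\sqrt2\,d$. For proper geodesic hyperbolic factors it is shown there that $Y$ is hyperbolic, and $\partial Y$ is determined up to homeomorphism. This coarse theory is extended to general hyperbolic spaces in \cite{fs3}. Our theorems concern factors with a curvature bound and control $Y$ at all scales.

\item[ii)] Theorem \ref{thm-bus} for $\kappa=-1$ proves Conjecture 1.1 of Foertsch \cite{f}, who calls $(Y,d)$ the Busemann product. He shows that it is complete and, using the warped product theorem of Alexander and Bishop, proves the conjecture when one factor is $\R\times_{e^t}Z$ with $Z$ a $\CAT(0)$ space. He also announces the case of a tree factor, and the equivalence of the conjecture with its version for base points. Negatively curved metrics on $Y$ were found earlier for real hyperbolic spaces \cite{brfa}, for Hadamard manifolds of pinched negative curvature \cite{fs2}, and when one factor is a regular tree \cite[Section 7]{ccmt}.

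\item[iii)] The Busemann product of $\Hy^m$ and $\Hy^n$ is $\Hy^{m+n-1}$. So the curvature bound is sharp, and the upper bounds for $\cosh d$ and $\varrho$ are attained. The lower bounds are attained by trees.

\item[iv)] One cannot subtract less in (\ref{eq-element}). Suppose the last term is multiplied by $\theta<1$; the metric of \cite{fs1} has $\theta=0$. For $X_1=\Hy^2$ and $X_2$ a ray starting at $o_2$ one obtains $(2-\theta)dr^2+\sinh^2r\,d\varphi^2$. This metric has a cone angle less than $2\pi$, hence no upper curvature bound. Attaching rays at the $o_i$ gives an example with Busemann functions.

\item[v)] The bound on $B$ in Theorem \ref{thm-point} is sharp. Let $X_1=S^2$, and let $X_2$ be a tripod with two short legs and one leg of length $r\in(\pi/2,\pi)$ ending at $o_2$. Then $Y$ consists of two spherical caps glued along a concentric cap of radius $r$. Arbitrarily close points of height $r$ are joined by two shortest paths.
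\end{description}
\end{remark}

{\it Outline of the paper:} Section \ref{sec-prelim} contains the tools. In Section \ref{sec-product} we first show that $Y$ is $\CAT(0)$, by filling loops along a triangulation adapted to their height. We then obtain the bound $-1$ from a second order estimate at almost every point of a minimal disc, and deduce Theorem \ref{thm-point}. Theorem \ref{thm-bdry} is proved in Section \ref{sec-boundary}.

\section{Preliminaries}\label{sec-prelim}

All $\CAT(\kappa)$ spaces are complete from now on. For their basic properties see \cite{brihae}.

\subsection{Busemann functions}\label{subsec-bus}

Let $X$ be $\CAT(\kappa)$ with $\kappa\in\{0,-1\}$, and let $B(x)=\lim_{t\to\infty}(d(x,\gamma(t))-t)+\mathrm{const}$ for a ray $\gamma$. The function $B$ is convex and 1-Lipschitz. For $a\ge0$ let $\phi_ax$ be the point at distance $a$ from $x$ on the ray from $x$ asymptotic to $\gamma$. Then $B(\phi_ax)=B(x)-a$, and we say that $x$ has been {\it pushed down} by $a$. Each $\phi_a$ is 1-Lipschitz. The {\it horizontal speed} of a Lipschitz curve is defined by $|\dot c|_\hor^2:=|\dot c|^2-((B\circ c)')^2$. The first part of the next lemma is, for $\kappa=-1$, Lemma 3.4 of \cite{f}.

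\begin{lemma}\label{lem-flow}
\begin{description}
\item[i)] If $c$ and $a\ge0$ are Lipschitz, then so is $\tilde c(s):=\phi_{a(s)}c(s)$, and $|\dot{\tilde c}|_\hor\le e^{\kappa a}|\dot c|_\hor$ almost everywhere.
\item[ii)] Let $\kappa=-1$, let $c:[0,1]\to X$ be a geodesic of length $l\le1$, and put $t:=B\circ c$, $b:=t(1)-t(0)$. Then, with a universal constant $C$,
\[
t(s)\le(1-s)t(0)+s\,t(1)-\tfrac12s(1-s)(l^2-b^2)+Cl^3 .
\]
\end{description}
\end{lemma}
\begin{pf}
Let $x,x'$ have distance $l$ and height difference $b$, and let $\tilde l,\tilde b$ be the same quantities for $\phi_ax,\phi_{a'}x'$. Comparison for the triangle $x,x',\gamma(T)$ gives, as $T\to\infty$,
\begin{align*}
\tilde l^2-\tilde b^2&\le l^2-b^2&&(\kappa=0),\\
\cosh\tilde l-\cosh\tilde b&\le e^{-a-a'}(\cosh l-\cosh b)&&(\kappa=-1).
\end{align*}
This implies i). For $\kappa=-1$ the same comparison gives
\[
e^{t(s)}\sinh l\le e^{t(0)}\sinh((1-s)l)+e^{t(1)}\sinh(sl),
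\]
and ii) follows by Taylor expansion, since $|b|\le l$.
\end{pf}

Distance functions are restrictions of Busemann functions. For $d(o,\cdot)$, attach a ray to $X$ at $o$. For $\kappa=0$ and $d(A,\cdot)$ with $A$ closed and convex, attach $A\times[0,\infty)$ along $A$. The new space is $\CAT(\kappa)$ by Reshetnyak's gluing theorem, and pushing down moves a point of $X$ towards its nearest point in $\{o\}$ or $A$.

\subsection{Area, energy and harmonic maps}

Let $D_r\subset\R^2$ be the open disc of radius $r$ about $0$, and $D:=D_1$. We identify quadratic forms on $\R^2$ with symmetric matrices. If $u$ is a locally Lipschitz map from a planar domain to a $\CAT(0)$ space, then at almost every $z$ there is a quadratic form $g_u=g_u(z)\ge0$ with
\begin{equation}\label{eq-md}
d\big(u(z+\xi),u(z+\xi')\big)=\sqrt{g_u(\xi-\xi')}+o(|\xi|+|\xi'|),
\end{equation}
see \cite{k,ks}. The energy of $u$ is $E(u):=\int\tr g_u$. By a {\it disc} we mean a continuous map on $\bar D$ which is locally Lipschitz in $D$ and has finite energy. It is {\it conformal} with factor $\lambda$ if $g_u=\lambda I$ almost everywhere. It is {\it harmonic} if it minimizes energy among Sobolev maps with its boundary values. Such minimizers are unique, and they remain minimizers under restriction and under conformal changes of coordinates \cite{ks}. We use three known theorems.

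\begin{description}
\item[(A)] \cite{r} Let $\kappa\le0$. For every closed geodesic polygon in a $\CAT(\kappa)$ space there is a possibly degenerate convex polygonal region in the model plane, with the same side lengths, and a 1-Lipschitz map from it to the space which sends sides isometrically to the corresponding sides.
\item[(B)] \cite[Theorem A]{sw}, extending \cite{lw2}. Let $S$ be a complete length space. Suppose that every Lipschitz loop of length $L$ bounds, for each $\eps>0$, a Lipschitz disc of parametrized Hausdorff area at most $L^2/4\pi+\eps$. Then $S$ is $\CAT(0)$.
\item[(C)] \cite{gw,ks,lw1} For every rectifiable Jordan curve $\Gamma$ in a $\CAT(0)$ space there is a conformal harmonic disc whose boundary values are a weakly monotone parametrization of $\Gamma$.
\end{description}

The next lemma is well known.

\begin{lemma}\label{lem-subh}
If $u$ is a harmonic disc in a $\CAT(0)$ space $X$ and $f:X\to\R$ is convex and Lipschitz, then $f\circ u$ is subharmonic.
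\end{lemma}
\begin{pf}
On a round subdisc let $k$ be the harmonic function with the boundary values of $f\circ u$. Then $(u,k)$ minimizes energy in $X\times\R$. The nearest point projection to the epigraph of $f$ is 1-Lipschitz and fixes the boundary values. By uniqueness $(u,k)$ lies in the epigraph, so $f\circ u\le k$.
\end{pf}

\begin{lemma}\label{lem-conv}
Let $G\ge0$ be a quadratic form, and let $u_k$ be discs in $\CAT(0)$ spaces with $d(u_k(z),u_k(z'))\to\sqrt{G(z-z')}$ uniformly for $z,z'\in S^1$. Then $\liminf E(u_k)\ge\pi\tr G$. If $\limsup E(u_k)\le\pi\tr G$, then $g_{u_k}\to G$ in $L^1(D)$.
\end{lemma}
\begin{pf}
Integration along the chords parallel to a unit vector $e$ gives $\liminf\int_D\sqrt{g_{u_k}(e)}\ge\pi\sqrt{G(e)}$. So for every orthonormal basis $e_1,e_2$,
\[
\sum_j\int_D\Big(\sqrt{g_{u_k}(e_j)}-\sqrt{G(e_j)}\Big)^2\le E(u_k)-\pi\tr G+o(1).
\]
Both claims follow.
\end{pf}

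\subsection{Ruled discs}

For a disc $u$ with Lipschitz boundary curve $\gamma$, possibly real valued, put
\[
W(u):=E(u)-\int_{S^1}|\dot\gamma|^2 .
\]
The {\it ruled disc} of $\gamma$ in the direction $e$ maps each chord parallel to $e$, with constant speed, to the geodesic between the images of its endpoints. By convexity of the metric it is continuous on $\bar D$ and locally Lipschitz in $D$.

\begin{lemma}\label{lem-ruled}
A ruled disc $u$ of a Lipschitz loop $\gamma$ in a $\CAT(-1)$ space has finite energy, and
\[
W(u)\le-\int_D(1-|z|^2)\det g_u .
\]
\end{lemma}
\begin{pf}
Let $e=(1,0)$, $z=(x,y)$, $w(y):=\sqrt{1-y^2}$ and $\sigma_\pm(y):=\gamma(\pm w(y),y)$. The speed $v(y):=d(\sigma_+(y),\sigma_-(y))/2w(y)$ along the chords is bounded and locally Lipschitz. We claim that for almost every $y$
\begin{equation}\label{eq-chord}
\int_{-w}^w\big(\tr g_u+(w^2-x^2)\det g_u\big)\,dx\le w\big(|\dot\sigma_+|^2+|\dot\sigma_-|^2\big)+(2ywv^2)' .
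\end{equation}
The right hand side integrates to $\int_{S^1}|\dot\gamma|^2$, so this proves the lemma.

Fix $y$ such that $v'$ and $|\dot\sigma_\pm|$ exist at $y$ and (\ref{eq-md}) holds almost everywhere on the chord. If $v(y)=0$, then $g_u(1,0)$, $\det g_u$ and $(2ywv^2)'$ vanish. By convexity $g_u(0,1)$ is at most the affine interpolation of the values $|\dot\sigma_\pm|^2$, which gives (\ref{eq-chord}).

Let $v(y)>0$. Apply (A) to the quadrilateral $\sigma_-(y)$, $\sigma_+(y)$, $\sigma_+(y+\delta)$, $\sigma_-(y+\delta)$. In $\Hy^2$ we obtain a fixed geodesic $\bar c$ of speed $v(y)$ and a geodesic $\bar c_\delta$ of speed $v(y+\delta)$, parametrized by $x$ on the two chords, with
\[
d\big(u(x',y),u(x,y+\delta)\big)\le d\big(\bar c(x'),\bar c_\delta(x)\big)
\]
and equality at corresponding endpoints. These endpoints are $O(\delta)$ apart. So along a sequence $\delta\downarrow0$ the difference quotients of $\bar c_\delta$ converge to a Jacobi field along $\bar c$. Its tangential and normal components $\tau(x),n(x)$ satisfy $\tau_x=v'$, $n_{xx}=v^2n$ and
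\[
|\dot\sigma_\pm|^2=(\tau(\pm w)\pm vw')^2+n(\pm w)^2,\qquad g_u(\xi,1)\le(\tau+\xi v)^2+n^2\quad(\xi\in\R).
\]
Put $F:=\tau^2+n^2$. Then $g_u(1,0)=v^2$, $g_u(0,1)\le F$ and
\[
\det g_u=v^2\min_\xi g_u(\xi,1)\le v^2n^2\le\tfrac12F_{xx}.
\]
Integrating by parts twice, we bound the left hand side of (\ref{eq-chord}) by
\[
2wv^2+w\big(F(w)+F(-w)\big)=2wv^2+w\big(|\dot\sigma_+|^2+|\dot\sigma_-|^2-4ww'vv'-2w'^2v^2\big).
\]
Since $ww'=-y$, this equals the right hand side.
\end{pf}

\subsection{Subharmonic functions on small circles}

\begin{lemma}\label{lem-circles}
Let $t$ be subharmonic and locally Lipschitz in $D$. For almost every $z_0$ there is a quadratic form $H$ such that, with $\ell:=dt(z_0)$, the functions
\[
\eta_\eps(z):=\eps^{-2}\big(t(z_0+\eps z)-t(z_0)-\eps\ell(z)\big)-\tfrac12H(z)
\]
satisfy $\frac1r\int_r^{2r}\|\nabla\eta_\eps\|_{L^2(S^1)}\,d\eps\to0$ as $r\to0$.
\end{lemma}
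\begin{pf}
A vector field whose curl and divergence are measures is $L^1$-differentiable almost everywhere \cite{abc}. For $\nabla t$ this says that, at almost every $z_0$, the fields $z\mapsto r^{-1}(\nabla t(z_0+rz)-\nabla t(z_0))$ converge in $L^1(D_3)$ to a linear field. The limit is curl free, so $\nabla\eta_r\to0$ in $L^1(D_3)$ for some $H$. By Lebesgue differentiation of the measure $\Delta t$ we may also assume that $\nu_r:=\Delta\eta_r|_{D_3}$ converges in total variation to a constant. This constant is $0$, because $\nabla\eta_r\to0$.

Subtracting the logarithmic potential of $\nu_r$ from $\eta_r$ leaves a harmonic function whose gradient tends to $0$ in $L^1(D_3)$, hence uniformly on $D_2$. Thus almost everywhere on $D_2$
\[
|\nabla\eta_r(z)|\le\int\frac{d|\nu_r|(\zeta)}{|z-\zeta|}+o(1).
\]
For $1\le s\le2$ the function $|z-\zeta|^{-1}$ has norm at most $C|s-|\zeta||^{-1/2}$ in $L^2(\partial D_s)$. The integral of this bound over $s$ is bounded uniformly in $\zeta$. Minkowski's inequality therefore gives $\int_1^2\|\nabla\eta_r\|_{L^2(\partial D_s)}\,ds\to0$. Finally $\eta_{sr}(z)=s^{-2}\eta_r(sz)$.
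\end{pf}

\section{The hyperbolic product}\label{sec-product}

Until Section \ref{subsec-points} we work in the setting of Theorem \ref{thm-bus}, scaled so that $\kappa\in\{0,-1\}$.

\subsection{Nonpositive curvature}

We begin with a general statement, which will be applied twice. For a Lipschitz function $f$ write $|\dot c|_f^2:=|\dot c|^2-((f\circ c)')^2$.

\begin{proposition}\label{prop-gauss}
Let $Z$ be $\CAT(0)$, let $f:Z\to\R$ be convex and Lipschitz, and let $R:Z\to S$ be a Lipschitz retraction onto a subset. Suppose there is $\theta>0$ such that
\begin{equation}\label{eq-retr}
\theta\,|(R\circ c)'|^2\le|(R\circ c)'|_f^2\le|\dot c|_f^2
\end{equation}
almost everywhere, for every Lipschitz curve $c$ in $Z$. Let $d_f$ be the infimum of $L_f(c):=\int|\dot c|_f$ over Lipschitz curves in $S$ with given endpoints. Then $(S,d_f)$ is $\CAT(0)$.
\end{proposition}

For $S=Z$ this says that the graph in the Lorentzian product $Z\times\R$ of a convex function with Lipschitz constant less than $1$ is $\CAT(0)$.

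\medskip
\begin{pf}
The set $S$ is closed, $R:Z\to(S,d_f)$ is 1-Lipschitz, and $\sqrt\theta\,d_Z\le d_f\le d_Z$ on $S$. So $(S,d_f)$ is a complete length space, and we verify the hypothesis of (B). If $u$ is a Lipschitz map from a planar domain to $Z$, then by (\ref{eq-retr}) the squared metric differential of $R\circ u$ is at most $g_u-d(f\circ u)^2$. Hence
\begin{equation}\label{eq-area}
2\,\mathrm{Area}(R\circ u)\le E(u)-E(f\circ u).
\end{equation}

Let $\mathrm{Fill}(c)$ be the infimum of the areas of Lipschitz fillings of a loop $c$ in $(S,d_f)$. It is invariant under reparametrization. It is also continuous under uniform convergence of uniformly Lipschitz loops, as one sees by applying $R$ to geodesic homotopies. A Lipschitz loop of $d_f$-length $L$ is such a limit of loops with $L_f\le L+o(1)$: cut it into short arcs and replace them by almost minimizers of $L_f$. So it suffices to prove $\mathrm{Fill}(c)\le L_f(c)^2/4\pi$ for loops $c:S^1\to S$ with $|\dot c|_f$ constant.

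{\it The filling.} Put $t:=f\circ c$. Let $z_1,\dots,z_n$ be the $n$-th roots of unity in cyclic order, and let $\Pi$ be their convex hull. Let $T$ be the largest convex function on $\Pi$ with $T(z_j)=t(z_j)$ for all $j$. It is affine on the triangles of some triangulation of $\Pi$ by diagonals. Define $u_n:\Pi\to Z$ on each of these triangles $z_iz_jz_k$ as the affine map onto the comparison triangle of $c(z_i),c(z_j),c(z_k)$, followed by the map from (A). Then $u_n$ is Lipschitz and sends every edge with constant speed to a geodesic. By convexity of $f$,
\[
w:=T-f\circ u_n\ge0\quad\text{on all edges.}
\]

An affine map on a triangle with angles $\alpha_k$, which sends the opposite sides to segments of lengths $l_k$, has energy $\frac12\sum l_k^2\cot\alpha_k$. This is the classical cotangent formula. All our vertices lie on a circle. So the two angles opposite to a diagonal add up to $\pi$ and their contributions cancel, while the angle opposite to a side of $\Pi$ is $\pi/n$. Thus, as $n\to\infty$,
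\begin{align*}
E(u_n)&\le\tfrac12\cot\tfrac\pi n\sum_jd_Z\big(c(z_j),c(z_{j+1})\big)^2\longrightarrow\int_{S^1}|\dot c|^2,\\
E(T)&=\tfrac12\cot\tfrac\pi n\sum_j\big(t(z_j)-t(z_{j+1})\big)^2\longrightarrow\int_{S^1}\dot t^2 .
\end{align*}

{\it The energy of $f\circ u_n$.} Along a diagonal the two outward normal derivatives of the convex function $T$ have nonpositive sum. Integrating by parts on each triangle we get
\begin{equation}\label{eq-height}
E(f\circ u_n)\ge E(T)-2\int_\Pi\nabla T\cdot\nabla w\ge E(T)-2\int_{\partial\Pi}w\,\partial_\nu T .
\end{equation}
We show that the last integral tends to $0$. Let $K$ be the Lipschitz constant of $t$ for the chordal distance. Let the triangle containing the side $e_j=[z_j,z_{j+1}]$ have other sides of lengths $a,a'\ge|e_j|$. Its altitude over $e_j$ is $aa'/2$, so $|\partial_\nu T|\,aa'/2\le2Ka$ and $|\partial_\nu T|\le4K/|e_j|$. The integral is therefore at most $4K\sum_j\max_{e_j}w$ in absolute value.

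Put $\tau:=2\pi/n$, let $I_j\subset S^1$ be the arc over $e_j$, and let
\[
\eps_j:=\int_{I_j}|\dot c|^2-\tau^{-1}d_Z\big(c(z_j),c(z_{j+1})\big)^2\ge0 .
\]
Then $\sum_j\eps_j\to0$. Let $p$ and $p'$ be the values of $c$ and $u_n$ at the fraction $s$ of $I_j$ and $e_j$ respectively. The $\CAT(0)$ and Cauchy--Schwarz inequalities give
\begin{align*}
d_Z(p,p')^2&\le(1-s)d_Z(p,c(z_j))^2+s\,d_Z(p,c(z_{j+1}))^2\\
&\qquad-s(1-s)d_Z(c(z_j),c(z_{j+1}))^2\;\le\;\tau\eps_j ,
\end{align*}
and $\sum_j\sqrt{\tau\eps_j}\le(2\pi\sum_j\eps_j)^{1/2}\to0$. The same argument compares $t|_{I_j}$ with $T|_{e_j}$. As $f$ is Lipschitz, $\sum_j\max_{e_j}w\to0$.

Now (\ref{eq-area}) and (\ref{eq-height}) give
\[
2\,\mathrm{Area}(R\circ u_n)\le\int_{S^1}\big(|\dot c|^2-\dot t^2\big)+o(1)=\frac{L_f(c)^2}{2\pi}+o(1).
\]
The boundary loops of $R\circ u_n$ are uniformly Lipschitz and converge to $c$. Hence $\mathrm{Fill}(c)\le L_f(c)^2/4\pi$.
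\end{pf}

\begin{corollary}\label{cor-cat0}
$(Y,d)$ is $\CAT(0)$, and $B$ is a Busemann function on it.
\end{corollary}
\begin{pf}
Let $Z:=X_1\times X_2$, $f:=\max\{B_1,B_2\}$ and $S:=Y$. As in \cite[Section 3.3]{f}, let $R$ push the higher coordinate down to the height of the lower one. For a curve $c$ in $Z$ put $t_i:=B_i\circ c_i$ and $t:=\min\{t_1,t_2\}$. By Lemma \ref{lem-flow},
\[
|(R\circ c)'|_f^2\le|\dot c_1|^2-\dot t_1^2+|\dot c_2|^2-\dot t_2^2+\dot t^2=|\dot c|_f^2 .
\]
Curves in $Y$ satisfy $|\dot c|_f^2=|\dot c|_*^2\ge\max_i|\dot c_i|^2$. So Proposition \ref{prop-gauss} applies with $\theta=\frac12$.

In the notation of Theorem \ref{thm-bdry}, applying $R$ to a geodesic of $Z$ recovers the estimate $\max l_i\le d(p,p')\le(l_1^2+l_2^2-b^2)^{1/2}$ of \cite{f}. Let $p'$ tend to infinity along a ray $a\mapsto(\phi_ax_1,\phi_ax_2)$ in $Y$. Then $l_i-|b|\to0$, so $d(p,p')-|b|\to0$. Thus $B$ is, up to a constant, the Busemann function of this ray.
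\end{pf}

Because of the negative term in (\ref{eq-element}), the next statement needs a proof.

\begin{lemma}\label{lem-speed}
The metric speed of a Lipschitz curve $c$ in $(Y,d)$ equals $|\dot c|_*$ almost everywhere. Hence $g_u=g_{u_1}+g_{u_2}-d(B\circ u)^2$ almost everywhere for every disc $u=(u_1,u_2)$ in $Y$.
\end{lemma}
\begin{pf}
The metric speed is clearly at most $|\dot c|_*$. The speeds of $\phi_{1/k}\circ c_i$ increase with $k$ and are at most $|\dot c_i|$. By lower semicontinuity of length they converge to $|\dot c_i|$ almost everywhere. Fix a time $s$ where this holds and all derivatives involved exist, and fix $a=1/k$.

Let $\sigma$ join $c(s)$ to $c(s+\delta)$ in $Y$ with $2L_*(\sigma)\le a$. Let $b$ be the height difference of its endpoints and $h_i:=\int|\dot\sigma_i|_\hor$. By Minkowski's inequality $L_*(\sigma)^2\ge h_1^2+h_2^2+b^2$. We can push $\sigma_i$ down to a curve from $\phi_ac_i(s)$ to $\phi_ac_i(s+\delta)$ whose height is an affine function of the horizontal length traversed by $\sigma_i$ (of the parameter, if $h_i=0$). By Lemma \ref{lem-flow} this curve has length at most $(h_i^2+b^2)^{1/2}$. So for small $\delta$
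\[
d\big(c(s),c(s+\delta)\big)^2\ge\sum_id_i\big(\phi_ac_i(s),\phi_ac_i(s+\delta)\big)^2-b^2 .
\]
Divide by $\delta^2$, and let $\delta\to0$ and then $k\to\infty$. The formula for $g_u$ follows by restricting $u$ to almost every line in three fixed directions.
\end{pf}

\subsection{Negative curvature}

Let $\kappa=-1$. We test the curvature of $Y$ on minimal discs, as Lytchak and Stadler \cite{ls} do for conformal deformations. For targets already known to be $\CAT(-1)$, the following inequality and its logarithmic form are due to Mese \cite{m}.

\begin{proposition}\label{prop-bochner}
The factor $\lambda$ of a conformal harmonic disc $U=(U_1,U_2)$ in $Y$ satisfies $\Delta\lambda\ge2\lambda^2$ in the sense of distributions.
\end{proposition}
\begin{pf}
By Corollary \ref{cor-cat0} and Lemma \ref{lem-subh}, $t:=B\circ U$ is subharmonic. The same lemma in $Y\times Y$ shows that $\delta^{-2}d(U(z),U(z+\delta e))^2$ is subharmonic for a unit vector $e$. Letting $\delta\to0$ we see that $\Delta\lambda$ is a nonnegative measure. So it suffices to show that the density $k$ of its absolutely continuous part satisfies $k\ge2\lambda^2$ almost everywhere.

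{\it Step 1: Choice of circles.} Let $z_0$ be a point where Lemma \ref{lem-circles} holds for $t$, where (\ref{eq-md}) holds for $U_1,U_2$, and which is a Lebesgue point of $g_{U_1}$, $g_{U_2}$ and $\Delta\lambda$. Put
\[
G_i:=g_{U_i}(z_0),\qquad q_i:=G_i-\ell^2\ge0,\qquad G:=q_1+q_2+\ell^2 .
\]
By Lemma \ref{lem-speed} we may assume $G=\lambda(z_0)I$. Let $U^\eps(z):=U(z_0+\eps z)$ on $\bar D$, with boundary loop $\gamma=(\gamma_1,\gamma_2)$. For almost every $\eps$, Green's formula gives
\begin{equation}\label{eq-green}
W(U^\eps)=-\frac12\int_{|z-z_0|<\eps}(\eps^2-|z-z_0|^2)\,d(\Delta\lambda)=-\frac\pi4k(z_0)\eps^4+o(\eps^4).
\end{equation}
Averaging over $\eps\in[r,2r]$, we find a sequence of such $\eps\to0$ and constants $c_\eps$ with
\[
\eps^{-2}\int_{S^1}|\dot\gamma_i|^2\to\pi\tr G_i,\qquad B\circ\gamma=c_\eps+\eps\ell+\eps^2\sigma_\eps ,
\]
where $\sigma_\eps\to\frac12H$ in $W^{1,2}(S^1)$ and hence uniformly. All limits below refer to this sequence. We will construct discs $v$ in $Y$ with boundary $\gamma$ and
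\begin{equation}\label{eq-goal}
W(v)\le-\frac\pi2\,\eps^4\det G+o(\eps^4).
\end{equation}
Since $W(U^\eps)\le W(v)$, this and (\ref{eq-green}) prove the proposition.

{\it Step 2: Three polynomials.} Let $m_i$ be the least eigenvalue of $H-q_i$, and let $m\le m_i$ be the least eigenvalue of $H-q_1-q_2$. Put
\[
N_i:=H-m_iI,\quad N:=H-mI,\quad P_i(z):=\tfrac12(N_i(z)+m_i),\quad P(z):=\tfrac12(N(z)+m).
\]
The polynomials $P_i,P$ equal $\frac12H$ on $S^1$, and
\[
P_i-P=\tfrac12(m_i-m)(1-|z|^2)\ge0,\qquad\Delta P_i\ge\tr q_i,\qquad\Delta P\ge0 .
\]
A computation in an eigenbasis gives $W(P_i)=\frac\pi2\det N_i$ and $W(P)=\frac\pi2\det N$. The Lipschitz function $\tilde P(z):=P(z)+|z|\,(\sigma_\eps-\frac12H)(z/|z|)$ has boundary values $\sigma_\eps$. It tends to $P$ uniformly, and $W(\tilde P)\to W(P)$.

Let $Q$ be one of $P,P_1,P_2$, and let $\mu\le\Delta Q$ be a constant. Suppose that the functions $\varphi=\varphi_\eps$ have finite energy and boundary values $\sigma_\eps$, and that $\varphi\le Q+o(1)$ uniformly. Integrating by parts in $E(\varphi)\ge E(Q)+2\int\nabla Q\cdot\nabla(\varphi-Q)$ gives
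\begin{equation}\label{eq-obstacle}
W(\varphi)\ge W(Q)+2\mu\int_D(Q-\varphi)-o(1).
\end{equation}

{\it Step 3: Discs in the factors.} Let $e_i$ be a unit vector with $(H-q_i)(e_i)=m_i$, and let $u_i$ be the ruled disc of $\gamma_i$ in the direction $e_i$. Define $t_i$ and $s_i$ by
\[
t_i:=B_i\circ u_i=c_\eps+\eps\ell+\eps^2s_i .
\]
If $z=(1-s)\zeta+s\zeta'$ with $\zeta,\zeta'\in S^1$, then $s(1-s)|\zeta-\zeta'|^2=1-|z|^2$. So Lemma \ref{lem-flow} ii) and (\ref{eq-md}) yield, uniformly on $\bar D$,
\begin{equation}\label{eq-below}
s_i(z)\le\tfrac12H(z)+\tfrac12(H-q_i)(e_i)\,(1-|z|^2)+o(1)=P_i(z)+o(1).
\end{equation}
Lemma \ref{lem-ruled} gives $E(u_i)\le\int|\dot\gamma_i|^2$. Hence $\eps^{-2}g_{u_i}\to G_i$ in $L^1$, by Lemma \ref{lem-conv} applied in $(X_i,d_i/\eps)$. Lemma \ref{lem-ruled} and Fatou's lemma now give
\begin{equation}\label{eq-factor}
W(u_i)\le-\frac\pi2\,\eps^4\det G_i+o(\eps^4).
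\end{equation}

We also need that the horizontal energy density $a_i:=\tr g_{u_i}-|\nabla t_i|^2\ge0$ satisfies
\begin{equation}\label{eq-hor}
\eps^{-2}a_i\to\tr q_i\quad\text{in }L^1(D).
\end{equation}
By (\ref{eq-md}) and the $\CAT(0)$ inequality, $u_i$ is uniformly $o(\eps)$-close to $U_i^\eps$. Therefore $t_i=t(z_0)+\eps\ell+o(\eps)$ uniformly. So we can push $u_i$ down, by $o(\eps)$, to a disc whose height is $\eps\ell+\mathrm{const}$. Its energy is at most $E(u_i)-E(t_i)+\pi\eps^2|\ell|^2$ by Lemma \ref{lem-flow}, and at least $\pi\eps^2\tr G_i-o(\eps^2)$ by Lemma \ref{lem-conv}. Thus $\limsup\eps^{-2}E(t_i)\le\pi|\ell|^2$. Lemma \ref{lem-conv} for $t_i/\eps$ gives $\eps^{-2}|\nabla t_i|^2\to|\ell|^2$ in $L^1$, and (\ref{eq-hor}) follows.

{\it Step 4: The disc in $Y$.} Put
\begin{gather*}
s_i^+:=\max\{s_i,\tilde P\},\qquad s_i^-:=\min\{s_i,\tilde P\},\\
s_0:=\min\{s_1^-,s_2^-\},\qquad M:=\max\{s_1^-,s_2^-\}.
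\end{gather*}
All these functions have boundary values $\sigma_\eps$. Push $u_1$ and $u_2$ down to the common height $c_\eps+\eps\ell+\eps^2s_0$. This defines a disc $v$ in $Y$ with boundary $\gamma$. We have $s_i-s_0\ge s_i^+-\tilde P\ge0$, and $s_i^+-\tilde P$ is uniformly bounded by (\ref{eq-below}). Lemma \ref{lem-flow} i) and (\ref{eq-hor}) give
\begin{align*}
E(v)&\le E(B\circ v)+\sum_i\int_De^{-2\eps^2(s_i^+-\tilde P)}a_i\\
&=E(B\circ v)+\sum_i\Big(E(u_i)-E(t_i)-2\eps^4\tr q_i\int_D(s_i^+-\tilde P)\Big)+o(\eps^4).
\end{align*}
By Lemma \ref{lem-speed} for $\gamma$, the same inequality holds with $W$ in place of $E$.

On functions, $W$ is unchanged by adding an affine function, because $\int_D\nabla\ell\cdot\nabla\varphi=\int_{S^1}\ell\varphi=\int_{S^1}\dot\ell\dot\varphi$. Hence $W(t_i)=\eps^4W(s_i)$ and $W(B\circ v)=\eps^4W(s_0)$. Replacing two functions by their maximum and minimum preserves the sum of their energies. Using this three times,
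\[
W(s_0)-W(s_1)-W(s_2)=2W(\tilde P)-W(M)-W(s_1^+)-W(s_2^+).
\]
Now apply (\ref{eq-obstacle}) to $M\le P+o(1)$ with $\mu=0$, and to $s_i^+\le P_i+o(1)$ with $\mu=\tr q_i$. The integrals of $s_i^+$ cancel, and with (\ref{eq-factor}) we obtain
\begin{align*}
\limsup\frac{W(v)}{\eps^4}&\le W(P)-\sum_i\Big(\frac\pi2\det G_i+W(P_i)+2\tr q_i\int_D(P_i-P)\Big)\\
&=\frac\pi2\Big[\det N-\sum_i\big(\det G_i+\det N_i+(m_i-m)\tr q_i\big)\Big].
\end{align*}
To evaluate this, use the bilinear form $\langle A,A'\rangle:=\det(A+A')-\det A-\det A'$, for which $\langle I,A\rangle=\tr A$. The forms $N-q_1-q_2$ and $N_i-q_i$ are singular, so
\begin{align*}
\det N&=\langle N,q_1+q_2\rangle-\det(q_1+q_2),\\
\det N_i+(m_i-m)\tr q_i&=\langle N,q_i\rangle-\det q_i .
\end{align*}
The bracket therefore equals $-\langle q_1,q_2\rangle-\det G_1-\det G_2$. Since $\det\ell^2=0$, this is $-\det G$, which proves (\ref{eq-goal}).
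\end{pf}

\begin{pf}[Proof of Theorem \ref{thm-bus}]
By Corollary \ref{cor-cat0} only the $\CAT(-1)$ inequality remains. Geodesics in $Y$ are unique, so a geodesic triangle is either a tripod or a Jordan triangle with segments attached at its vertices. A solid triangle of $\Hy^2$ with segments attached is $\CAT(-1)$. So it suffices to treat a Jordan triangle $\Gamma$. Let $U$ be the disc given by (C), and let $\lambda$ be the subharmonic representative of its factor.

For $a\in\R^2$ choose local holomorphic coordinates $F$ with $|F'|^2=e^{-a\cdot z}$. Proposition \ref{prop-bochner} for $U\circ F^{-1}$ reads
\begin{equation}\label{eq-a}
\Delta\lambda+2a\cdot\nabla\lambda+|a|^2\lambda\ge2\lambda^2 .
\end{equation}
The radial mollifications $\lambda_\delta$ decrease to $\lambda$ as $\delta\downarrow0$, and they satisfy (\ref{eq-a}) by Jensen's inequality. Minimizing over $a$ shows that $\log(\lambda_\delta+\delta)$ is subharmonic. As $U$ is not constant, $\log\lambda$ is subharmonic too. Hence $\lambda>0$ almost everywhere and $\lambda_\delta>0$. Taking $a=-\nabla\lambda_\delta/\lambda_\delta$ at each point now gives $\Delta\log\lambda_\delta\ge2\lambda_\delta$.

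Thus $\lambda_\delta|dz|^2$ is a smooth metric of curvature at most $-1$ on $\bar D_r$, for $r<1-\delta$. A compact Riemannian disc with smooth boundary and curvature at most $-1$ is $\CAT(-1)$ in its length metric, by \cite{abb} and the Cartan--Hadamard theorem. Since $\lambda\le\lambda_\delta$, the map $U$ is 1-Lipschitz on this space.

For almost every $r$ the length of its boundary tends, as $\delta\to0$, to the length of $U|_{\partial D_r}$. The latter is at most the length $L$ of $\Gamma$. Indeed, for any partition $(\theta_j)$ of the circle the function $\sum_jd(U(e^{i\theta_j}z),U(e^{i\theta_{j+1}}z))$ is subharmonic by Lemma \ref{lem-subh}, and it is at most $L$ on $S^1$. We obtain $\CAT(-1)$ spaces $\Sigma_k=\bar D_{r_k}$, with $r_k\to1$ and boundary lengths at most $L+o(1)$, on which $U$ is 1-Lipschitz.

Take two points $x,y\in\Gamma$. Choose preimages $\zeta\in S^1$ of $x$, $y$ and the three vertices, and consider the five points $r_k\zeta\in\Sigma_k$. The distance of any two of them has lower limit at least the corresponding distance in $Y$. For cyclically consecutive points the distances in $\Sigma_k$ add up to at most $L+o(1)$, and those in $Y$ add up to $L$. Hence the distances between points belonging to a common side of $\Gamma$ converge to those in $Y$. So the three vertices span triangles in $\Sigma_k$ whose side lengths tend to those of $\Gamma$, and the other two points $x_k,y_k$ are $o(1)$-close to the corresponding points on the sides. Comparison in $\Sigma_k$ gives
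\[
d(x,y)\le\liminf d_{\Sigma_k}(x_k,y_k)\le d_{\Hy^2}(\bar x,\bar y),
\]
where $\bar x,\bar y$ are the comparison points for $\Gamma$.
\end{pf}

By Lemma \ref{lem-speed}, Theorem \ref{thm-bus} can be iterated. It therefore holds for $n$ factors, with the length element $\sum_ids_i^2-(n-1)\,dB^2$.

\subsection{Base points and positive curvature}\label{subsec-points}

\begin{pf}[Proof of Theorem \ref{thm-point}]
Let $\kappa\le0$. Attach a ray to $X_i$ at $o_i$, as in Section \ref{subsec-bus}. The Busemann product of the new spaces is $Y$ with a ray attached at $(o_1,o_2)$. It is $\CAT(\kappa)$ by Theorem \ref{thm-bus}, and $Y$ is a closed convex subset of it.

Let $\kappa=1$. We may replace $X_i$ by the closed ball of radius $\pi/2$ about $o_i$, which is again $\CAT(1)$. By Berestovskii's theorem \cite[II.3.14]{brihae}, a space is $\CAT(1)$ if and only if its Euclidean cone is $\CAT(0)$. On the cone $C_i$ over $X_i$, with radial coordinate $r$, put
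\[
\alpha_i:=-r\cos B_i,\qquad\beta_i:=r\sin B_i .
\]
Then $\alpha_i$ is the Busemann function of the ray $A_i$ over $o_i$, and $\beta_i=d(A_i,\cdot)$. Moving a point towards its nearest point in $A_i$ does not change $\alpha_i$.

Let $Z$ be the Busemann product of $(C_1,\alpha_1)$ and $(C_2,\alpha_2)$, with height $\alpha$. It is $\CAT(0)$, and its metric speed is given by Lemma \ref{lem-speed}. Projecting the $i$-th coordinate to $A_i$ is a 1-Lipschitz retraction of $Z$ onto $\{\beta_i=0\}$, so this set is convex. The function $\beta_i$ is the distance from it in $Z$. Hence $f:=\max\{\beta_1,\beta_2\}$ is convex on $Z$.

Let $S:=\{\beta_1=\beta_2\}\subset Z$. Let $R:Z\to S$ move the coordinate with the larger $\beta_i$ towards $A_i$ until the two values agree. This preserves $\alpha$, and Lemma \ref{lem-flow} i) applies to $\beta_i$. So the computation in Corollary \ref{cor-cat0} gives the second inequality in (\ref{eq-retr}). The first holds with $\theta=\frac12$, because curves in $C_i$ satisfy $|\dot c_i|^2\ge\dot\alpha_i^2+\dot\beta_i^2$. By Proposition \ref{prop-gauss}, $(S,d_f)$ is $\CAT(0)$.

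As a set, $S$ is the cone over $Y$. On it $d\alpha^2+df^2=dr^2+r^2dB^2$, so its length element is
\[
dr^2+r^2\big(ds_1^2+ds_2^2-dB^2\big).
\]
Thus $(S,d_f)$ is the Euclidean cone over $(Y,d)$, and $Y$ is complete and $\CAT(1)$. The general case $\kappa>0$ follows by scaling.
\end{pf}

\section{The boundary of $Y$}\label{sec-boundary}

Let $X$ be $\CAT(-1)$. The points $\xi\in\partial_BX$ correspond bijectively to the unit speed geodesics $\sigma_\xi$ with $B(\sigma_\xi(t))=t$. Here $t$ ranges over $[0,\infty)$ for a distance function and over $\R$ for a Busemann function. The Bourdon metric \cite{b} and the Hamenst\"adt metric are both given by
\[
\varrho(\xi,\xi')^2=\lim_{t\to\infty}2e^{-2t}\cosh d\big(\sigma_\xi(t),\sigma_{\xi'}(t)\big),
\]
and they induce the usual topology.

\medskip
\begin{pf}[Proof of Theorem \ref{thm-bdry}]
After attaching rays we may assume, for the distance estimates, that the $B_i$ are Busemann functions. The lower bound was noted in Corollary \ref{cor-cat0}. Let $p\ne p'$, and define $l\ge|b|$ by $\cosh l=\cosh l_1+\cosh l_2-\cosh b$. For $s\in[0,1]$ and $k\ge0$ put
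\begin{gather*}
a(s):=(1-s)e^{B(p)}+se^{B(p')},\\
r_k(s):=\big(1+2s(1-s)(\cosh k-1)\big)^{1/2},\qquad v_k:=r_k^{-2}\sinh k .
\end{gather*}
In the hyperboloid model, $v_k$ is the speed of a geodesic of length $k$ parametrized by central projection of its chord. We have $\int_0^1v_k=k$ and $\ddot r_k=-v_k^2r_k$. Let $y$ be Lipschitz with $ay=1$ at $s=0,1$. Integration by parts, using $\ddot a=0$, gives
\begin{equation}\label{eq-picone}
\int_0^1a^2\big(v_k^2y^2-\dot y^2\big)=2(\cosh k-\cosh b)-\int_0^1r_k^2\big((ay/r_k)'\big)^2 .
\end{equation}

Put $r:=r_l$ and $T:=\log(a/r)$. This is a Busemann function of $\Hy^2$ along a geodesic of length $l$ and speed $v_l$, so
\[
(r^2\dot T)'=r^2(v_l^2-\dot T^2)\ge0 .
\]
Let $c_i$ be the geodesic from $p_i$ to $p_i'$ with speed $v_{l_i}$, and let $t_i:=B_i\circ c_i$. Push $c_1$ and $c_2$ down to the height $\min\{t_1,t_2,T\}$. This gives a curve $c$ from $p$ to $p'$ in $Y$. Put $y_i:=e^{-\max\{t_i,T\}}$ and $M:=\max_i\min\{t_i,T\}$. Lemma \ref{lem-flow} i), together with the exchange of maxima and minima used in Step 4 above, gives
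\[
r^2|\dot c|_*^2\le\sum_ia^2\big(v_{l_i}^2y_i^2-\dot y_i^2\big)+r^2\big(2\dot T^2-\dot M^2\big).
\]
By (\ref{eq-picone}) the integral of the sum is at most $2(\cosh l-\cosh b)$. This number equals $\int r^2(v_l^2-\dot T^2)$, by (\ref{eq-picone}) with $k=l$ and $y=e^{-T}$. Since $M\le T$ with equality at the endpoints, and $(r^2\dot T)'\ge0$, we also have $\int r^2\dot M^2\ge\int r^2\dot T^2$. Therefore
\[
L_*(c)^2\le\int r^{-2}\int r^2|\dot c|_*^2\le\int r^{-2}\int r^2v_l^2=l^2 .
\]
This proves (\ref{eq-cosh}). The bound with $\log 2$ follows from $2\cosh x-1\le\cosh(x+\log2)$.

A curve $\sigma$ in $Y$ with $B(\sigma(t))=t$ is a unit speed geodesic if and only if both of its components are. This identifies $\partial_BY$ with $\partial_{B_1}X_1\times\partial_{B_2}X_2$. Inserting the two distance estimates into the formula for $\varrho$ gives the bounds on $\varrho$.
\end{pf}

In particular, for base points $\partial Y$ is $\sqrt2$-bilipschitz to $\partial X_1\times\partial X_2$. For Busemann functions on proper factors, passing to one-point compactifications recovers the homeomorphism $\partial Y\cong\partial X_1\wedge\partial X_2$ of \cite{fs1}.

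\end{document}
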